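# A short proof of sharp posterior contraction for polynomial-tailed shrinkage priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song (2020) proved that polynomial-tailed shrinkage priors in the sparse normal means model give posterior contraction in $\ell_2$ and $\ell_1$ with a constant arbitrarily close to the minimax one. We give a one-page proof from two lower bounds on a one-dimensional marginal density and Markov's inequality. It needs no tests and no cited lemmas. It also gives smaller constants and removes two hypotheses.

## 1. Introduction

### 1.1 Setting

We observe $Y=\theta^*+Z$ with $Z\sim N(0,I_n)$. The vector $\theta^*$ has at most $s$ nonzero entries, where $1\le s=o(n)$. Under the prior, the coordinates of $\theta$ are independent with density
$$g(x)=\tau^{-1}\pi_0(x/\tau).$$
The scale $\tau=\tau_n$ is deterministic. The density $\pi_0$ is fixed, and for some $\alpha>1$ and $A,B,M>0$ it satisfies
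$$A|x|^{-\alpha}\le \pi_0(x)\le B|x|^{-\alpha}\qquad(|x|>M).\tag{T}$$
We write
$$\varepsilon=s/n,\qquad L=\log(1/\varepsilon),\qquad p=\tau^{\alpha-1},\qquad \lambda=\log(1/p).$$

Let $\mathbb P$ be the joint law of the data $Y$ and a draw $\theta$ from the posterior $\Pi(\cdot\mid Y)$. Thus $\mathbb P(\theta\in F)=E_{\theta^*}\Pi(F\mid Y)$ is the expected posterior probability of $F$.

The following is the main theorem of [1].

**Theorem A** (Song [1, Theorem 2.1]). *Assume (T), and that $\pi_0$ is strictly increasing on $(-\infty,0)$ and strictly decreasing on $(0,\infty)$. Let $\omega>0$ and $0<c<1+\omega/2$. If*
$$p\ge\varepsilon^c\sqrt L\qquad\text{and}\qquad p=o\big((\varepsilon L)^\alpha\big),\tag{1}$$
*then*
$$\mathbb P\big(\|\theta-\theta^*\|_2\ge C_1(\omega)\sqrt{sL}\big)\to0,\qquad C_1(\omega)=\sqrt{2+\omega}+\sqrt\omega .$$
*If moreover $p=o(\varepsilon^\alpha L^{(\alpha+1)/2})$, then*
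$$\mathbb P\big(\|\theta-\theta^*\|_1\ge C_2(\omega)\,s\sqrt L\big)\to0,\qquad C_2(\omega)=\sqrt{2+\omega}+\sqrt{\omega^2/5}+\sqrt{\omega/5}.$$

Both constants tend to $\sqrt2$ as $\omega\downarrow0$. This is the minimax constant [2, 3].

### 1.2 Earlier work

For the horseshoe and related normal scale mixtures, [4, 5, 6] prove contraction at radius $M_n\sqrt{sL}$ for any $M_n\to\infty$. Ghosh and Chakrabarti [6] also obtain the exact minimax constant for the posterior mean under horseshoe-type priors. Castillo and Mismer obtain the optimal constant for certain spike-and-slab posteriors; see the survey [7, §3.1]. Bandyopadhyay and Ghosh [8] treat unknown variances, with unspecified constants. These results do not give Theorem A.

The only proof of Theorem A that I know is Song's, which uses Le Cam–Birgé testing.

- On the support of $\theta^*$, it combines a chi-square test, a lower bound on the marginal likelihood, a sum over subsets of the support, and a ball-volume estimate.
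- Off the support, it uses a test that scans all small subsets, a sieve, a second marginal-likelihood bound, and a refinement of a lemma of Barron.
- It quotes the Laurent–Massart and Zubkov–Serov inequalities. The $\ell_1$ statement needs a second sieve, whose details are left to the reader.

### 1.3 What is new

The main contribution is the proof in Section 2. It establishes a stronger statement.

**Theorem 1.** *Assume (T) and let $1\le q\le2$. Suppose that $n\tau^r=O(s)$ for some fixed $r$ with $0<r<\min(q,\alpha-1)$. Then for every $K>\sqrt2$,*
$$\mathbb P\big(\|\theta-\theta^*\|_q\ge K s^{1/q}\sqrt\lambda\big)\to0,$$
*uniformly over all $\theta^*$ with at most $s$ nonzero entries.*

**Corollary 2.** *Theorem A holds uniformly in $\theta^*$, with both $C_1(\omega)$ and $C_2(\omega)$ replaced by the smaller number $\sqrt{2+\omega}$. Neither the monotonicity of $\pi_0$ nor the extra condition for $\ell_1$ is needed.*

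The proof rests on two observations.

1. For every $a<1/2$ and all data, the posterior mean of $e^{a(\theta_i-Y_i)^2}$ is $O(1/p)$. This gives the constant $\sqrt2$. Centring at $Y_i$ removes all case distinctions on the size of the signal.
2. If $\theta_i^*=0$, the law of $\theta_i$ under $\mathbb P$ is at most a constant times the prior. This replaces the scan test and both sieves.

Some ingredients are familiar. Separating zero from nonzero coordinates is standard [1, 4, 9]. So is comparing a Gaussian convolution with a heavy-tailed density [10]. Observation 2 is a one-coordinate version of the Fubini argument that bounds posterior mass by prior mass [11].

Section 3 contains complements, which Section 2 does not use.

## 2. The proof

The letter $C$ denotes a positive constant that may change from line to line. It never depends on $n$, $\tau$, $\theta^*$ or the data.

### 2.1 Two bounds on the posterior density

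Let $\phi$ be the standard normal density. Given $Y$, the coordinates $\theta_i$ are independent with densities $f(\cdot\mid Y_i)$, where
$$f(x\mid y)=\frac{\phi(x-y)g(x)}{m(y)},\qquad m(y)=\int\phi(x-y)g(x)\,dx .$$
Put $\psi(u)=(1+|u|)^\alpha\phi(u)$.

**Lemma 3.** *If $\tau\le1/(2M)$, then for all $x,y\in\mathbb R$,*
$$f(x\mid y)\le C\,g(x)\,\frac{\phi(x-y)}{\phi(y)},\tag{2}$$
$$f(x\mid y)\le C\,\psi(x-y)\Big(1+\frac{g(x)}p\,\mathbf 1_{\{|x|\le1\}}\Big).\tag{3}$$

*Proof.* Condition (T) is invariant under reflection, so we may assume $y\ge0$. By (T),
$$Ap|x|^{-\alpha}\le g(x)\le Bp|x|^{-\alpha}\qquad(|x|\ge1).$$

For $x\in[0,1]$ we have $\phi(x-y)\ge e^{-1/2}\phi(y)$. Also $\int_0^1g\ge\int_M^{2M}\pi_0>0$. Hence $m(y)\ge\phi(y)/C$, which gives (2).

Integrating over $[y+1,y+2]$ instead gives
$$m(y)\ge\phi(2)Ap\,(y+2)^{-\alpha}\ge p\,(1+|y|)^{-\alpha}/C.\tag{4}$$
Since $1+|y|\le(1+|x-y|)(1+|x|)$, it follows that
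$$f(x\mid y)\le C\psi(x-y)\cdot\frac{(1+|x|)^\alpha g(x)}{p} .$$
The last fraction is at most $2^\alpha B$ if $|x|>1$, and at most $2^\alpha g(x)/p$ if $|x|\le1$. This gives (3). ∎

### 2.2 Proof of Theorem 1

Since $\tau^r=O(s/n)$, we have $\tau\to0$ and $\lambda\to\infty$. Take $n$ so large that Lemma 3 applies and $\lambda\ge1$.

Let $S$ be a set of exactly $s$ indices containing the support of $\theta^*$. The triangle and Hölder inequalities give
$$\frac{\|\theta-\theta^*\|_q}{s^{1/q}}\le\frac{\|\theta_S-Y_S\|_2}{\sqrt s}+\frac{\|Z_S\|_2}{\sqrt s}+\frac{\|\theta_{S^c}\|_q}{s^{1/q}}.\tag{5}$$
Write $K=k+2\delta$ with $k>\sqrt2$ and $\delta>0$. We show that, with probability tending to one, the three terms are below $k\sqrt\lambda$, $\delta\sqrt\lambda$ and $\delta\sqrt\lambda$ respectively.

**First term.** Choose $a$ with $1/k^2<a<1/2$. The function $e^{au^2}\psi(u)$ is integrable and bounded, and $\int g=1$. So (3) gives
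$$\int e^{a(x-y)^2}f(x\mid y)\,dx\le C(1+1/p)\le Ce^{\lambda}\qquad\text{for every }y .$$
By conditional independence and Markov's inequality,
$$\mathbb P\big(\|\theta_S-Y_S\|_2^2\ge k^2s\lambda\big)\le\big(Ce^{-(ak^2-1)\lambda}\big)^s\to0.\tag{6}$$

**Second term.** Markov's inequality gives $\mathbb P(\|Z_S\|_2^2\ge\delta^2s\lambda)\le1/(\delta^2\lambda)\to0$.

**Third term.** For $i\notin S$, the variable $\theta_i$ has density $h(x)=\int f(x\mid y)\phi(y)\,dy$ under $\mathbb P$. This density satisfies
$$h(x)\le Cg(x)\ \text{ for all }x,\qquad h(x)\le Ce^{-x^2/6}\ \text{ for }|x|>1.\tag{7}$$
The first bound follows from (2), because $\phi(y)$ cancels. The second follows from (3), because $\psi(u)\le Ce^{-u^2/4}$ and $N(0,2)*N(0,1)=N(0,3)$.

Let $T=3\sqrt\lambda$, so that $e^{-T^2/9}=p\le\tau^r$. Use the first bound in (7) for $|x|\le T$ and the second for $|x|>T$:
$$\mathbb E|\theta_i|^q\le CT^{q-r}\int|x|^rg(x)\,dx+Ce^{-T^2/9}\int|x|^qe^{-x^2/18}\,dx\le C\lambda^{(q-r)/2}\tau^r.\tag{8}$$
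Here $\int|x|^rg=\tau^r\int|x|^r\pi_0$, which is finite because $r<\alpha-1$. Summing over $i\notin S$ and using $n\tau^r=O(s)$, Markov's inequality gives
$$\mathbb P\big(\|\theta_{S^c}\|_q^q\ge\delta^qs\lambda^{q/2}\big)\le C\lambda^{-r/2}\to0 .$$

None of the three probability bounds depends on $\theta^*$. ∎

### 2.3 Proof of Corollary 2 and Theorem A

Since $\alpha>1$, we can choose $r$ with
$$(\alpha-1)/\alpha<r<\min(1,\alpha-1).$$
Then $\gamma=r\alpha/(\alpha-1)>1$. For large $n$, the second condition in (1) gives $\tau^r\le(\varepsilon L)^\gamma=o(\varepsilon)$. So Theorem 1 applies with both $q=1$ and $q=2$.

The first condition in (1) gives $\lambda\le cL$ for large $n$. Take $K=\sqrt{(2+\omega)/c}$. Then $K>\sqrt2$ and $K\sqrt\lambda\le\sqrt{(2+\omega)L}$, so Theorem 1 gives both conclusions. ∎

## 3. Complements

### 3.1 Exponential decay

Theorem A asserts only convergence to zero, but the appendix of [1] gives bounds of the form $e^{-bsL}$. The short proof recovers these too, since (1) implies $\lambda\ge L$ for large $n$.

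**Proposition 4.** *The probability in Theorem 1 is at most $e^{-bs\lambda}$ for some $b>0$ and all large $n$.*

*Proof.* The bound (6) already has this form. For the second term of (5), apply Markov's inequality with $\mathbb Ee^{\|Z_S\|_2^2/4}=2^{s/2}$.

For the third term, put $w(x)=\lambda^{1-q/2}|x|^q$. Choose $r'$ with $r<r'<\min(q,\alpha-1)$, and then $t\in(0,1/36]$ with $9t(\alpha-1)<r'-r$.

For $|x|\le T$ we have $w(x)\le9\lambda\min(1,|x|^{r'})$, and so
$$e^{tw(x)}-1\le tw(x)e^{tw(x)}\le\lambda p^{-9t}|x|^{r'}.$$
For $|x|>T$ we have $w(x)\le x^2$, and so $e^{tw(x)-x^2/6}\le p\,e^{-x^2/36}$. By (7), for $i\notin S$,
$$\mathbb Ee^{tw(\theta_i)}\le1+C\lambda p^{-9t}\tau^{r'}+Cp\le1+C\tau^r .$$
The $\theta_i$ are independent under $\mathbb P$, and $n\tau^r=O(s)$. Therefore
$$\mathbb P\big(\|\theta_{S^c}\|_q^q\ge\delta^qs\lambda^{q/2}\big)=\mathbb P\Big(\sum_{i\notin S}w(\theta_i)\ge\delta^qs\lambda\Big)\le e^{Cs-t\delta^qs\lambda}.\qquad∎$$

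### 3.2 The constant in Theorem 1 is exact

**Proposition 5.** *Assume (T) and $\tau\to0$. Let $1\le q\le 2$ and $0<K<\sqrt2$. Then there are vectors $\theta^*$ with $s$ nonzero entries such that*
$$\mathbb P\big(\|\theta-\theta^*\|_q\ge Ks^{1/q}\sqrt\lambda\big)\to1.$$

*Proof.* Choose $K<u<v<\sqrt2$, and let $s$ entries of $\theta^*$ equal $u\sqrt\lambda$. Since $g(x)\le Bp$ for $|x|>1$, inequality (2) gives $\Pi(|\theta_i|>1\mid Y)\le Cp\,e^{Y_i^2/2}$. For each of these $s$ coordinates,
$$\mathbb P(|\theta_i|>1)\le\mathbb P(|Y_i|>v\sqrt\lambda)+Cp^{1-v^2/2}\to0 .$$
By Markov's inequality, all but a fraction $o_{\mathbb P}(1)$ of them satisfy $|\theta_i-\theta_i^*|\ge u\sqrt\lambda-1$. Since $u>K$, the claim follows. ∎

Song [1, §5] conjectured that $\alpha$ must be close to 1 to obtain a nearly minimax constant. The answer depends on which scales are allowed.

- Under (1) we have $\lambda\ge(\alpha-o(1))L$. Proposition 5 then rules out every constant below $\sqrt{2\alpha}$, as conjectured.
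- If $\tau$ may be chosen freely, take $\tau=\varepsilon^{1/r}$, so that $\lambda=(\alpha-1)L/r$. For any $\alpha\le q+1$, Theorem 1 allows $r$ arbitrarily close to $\alpha-1$. The constant is then arbitrarily close to $\sqrt2$.

### 3.3 A random scale

The same estimates prove Song's adaptive result [1, Theorem 3.1]. Let $\tau$ have a prior $\nu=\nu_n$, and let $\mathbb P$ include a posterior draw of $(\tau,\theta)$. Put
$$\tau_0=\varepsilon^{\alpha/(\alpha-1)},\qquad\tau_1=\varepsilon^{(1+\omega/2)/(\alpha-1)} .$$

**Proposition 6.** *Assume (T), $\alpha\le1+\omega/2$, $\max_i|\theta_i^*|\le\varepsilon^{-\omega/(5\alpha)}$, and*
$$\frac{-\log\nu[\tau_1,\tau_0]}{sL}\to0,\qquad\frac{-\log\nu[\tau_0,\infty)}{sL}\to\infty .$$
*Then $\mathbb P(\|\theta-\theta^*\|_q\ge Ks^{1/q}\sqrt L)\to0$ for all $q\in[1,2]$ and $K>\sqrt{2+7\omega/5}$.*

Both $C_1(\omega)$ and $C_2(\omega)$ exceed $\sqrt{2+7\omega/5}$, so this contains Song's statement.

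*Proof.* Let $r=(\alpha-1)/\alpha$, so that $\tau_0^r=\varepsilon$. Subscripts show the dependence on $\tau$. With $S$ as before, define
$$R_\tau=\prod_{i\notin S}\frac{m_\tau(Y_i)}{\phi(Y_i)},\qquad D=\int R_\tau\prod_{i\in S}m_\tau(Y_i)\,\nu(d\tau).$$
Note that $\mathbb ER_\tau=1$ for each fixed $\tau$.

*Lower bound on $D$.* For $\tau\le\tau_0$, both $\int_{|x|>1}g_\tau$ and $\int_{|x|\le1}|x|g_\tau$ are at most $\int|x|^rg_\tau\le C\varepsilon$. Jensen's inequality, applied to $g_\tau$ conditioned on $[-1,1]$, gives
$$\frac{m_\tau(y)}{\phi(y)}\ge\int_{-1}^1e^{-|x|(1+|y|)}g_\tau(x)\,dx\ge e^{-C\varepsilon(1+|y|)}.$$
Hence $\inf_{\tau\le\tau_0}R_\tau\ge e^{-O_{\mathbb P}(s)}$.

For $\tau\in[\tau_1,\tau_0]$ and $i\in S$, inequality (4) and the bound on $\theta^*$ give
$$m_\tau(Y_i)\ge\varepsilon^{1+7\omega/10}(1+|Z_i|)^{-\alpha}/C.$$
Restricting the integral defining $D$ to $[\tau_1,\tau_0]$, we obtain
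$$D\ge\exp\{-(1+7\omega/10+o_{\mathbb P}(1))\,sL\}.\tag{9}$$

*Coordinates in $S$.* Choose $k$ with $\sqrt{2+7\omega/5}<k<K$, and let
$$F=\{\tau>\tau_0\}\cup\{\|\theta_S-Y_S\|_2^2\ge k^2sL\}.$$
The likelihood of $Y_S$ is at most $e^{-\|\theta_S-Y_S\|_2^2/2}$, so Bayes' formula gives
$$D\,\Pi(F\mid Y)\le\int\big(\mathbf 1_{\{\tau>\tau_0\}}+e^{-k^2sL/2}\big)R_\tau\,\nu(d\tau).$$
For large $n$, the right side has expectation at most $2e^{-k^2sL/2}$. Markov's inequality and (9) show that $\Pi(F\mid Y)\to0$ in probability. Hence $\mathbb P(F)\to0$.

*Coordinates outside $S$.* For $\tau\le\tau_0$ and $|x|>M\tau_0$, condition (T) gives $g_\tau(x)\le(B/A)g_{\tau_0}(x)$. The constants in Lemma 3 do not depend on $\tau$. Average its bounds over the posterior of $\tau$, restricted to $\tau\le\tau_0$, and then over $Y$. This shows that the subprobability density of $\theta_i$ on the event $\{\tau\le\tau_0\}$ satisfies (7) for $|x|>M\tau_0$, with $g=g_{\tau_0}$.

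The calculation (8), with $\lambda=\alpha L$, now yields
$$\mathbb E\big[\|\theta_{S^c}\|_q^q\,\mathbf 1_{\{\tau\le\tau_0\}}\big]\le n(M\tau_0)^q+CsL^{(q-r)/2}=o(sL^{q/2}).$$
So the last two terms of (5) are $o_{\mathbb P}(\sqrt L)$, and the first is below $k\sqrt L$ outside $F$. ∎
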